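\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Op}{\mathcal O}
\newcommand{\Env}{\mathcal A}
\newcommand{\Col}{\mathfrak C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\idl}[1]{\langle #1\rangle}
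\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\colim}{colim}

\title{Norm maps on equivariant Moore spectra and other quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct actions of the little $V$-disks operad, and hence coherent norm maps, on quotients of genuine $G$-ring spectra, for $G$ a finite group. When $G$ is a $p$-group, we determine which $p$-local Moore spectra $\Sph/x^q$ are $E_V$-rings for large $q$: the only obstruction lies in the Burnside ring. For every $G$, we show that the quotient by the $q$-th power of the norm of a suitable class is an $E_{q\rho-1}$-algebra, which for trivial $G$ is a theorem of Burklund. We also characterize the thick tensor ideals that are generated by an $E_V$-algebra when $V^G\neq0$. The proofs take place in right modules over an equivariant colored operad.
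\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence of algebras over \emph{equivariant operads with norm maps}. The homotopy theory of such operads was developed in \cite{BH15}, \cite{GW18}, \cite{BP21}, \cite{BP22}. Much less is known about which $G$-spectra they act on. The question is most pressing for quotients. Following Hill--Hopkins--Ravenel \cite{HHR16}, the spectra used in applications are built by taking norms and by coning off homotopy classes, and the second operation need not preserve any multiplicative structure.

To fix ideas, let $G$ be a finite group, $V$ a finite dimensional orthogonal representation, and $\D_V$ the little $V$-disks operad \cite{GM17}. For $H\le G$, an $H$-set $T$ with $r$ elements determines a graph subgroup $\Gamma_T\le G\times\Sigma_r$, and $\D_V(r)^{\Gamma_T}$ is nonempty exactly when $T$ embeds in $V$. Each point of this space gives a $\D_V$-algebra $M$ an $H$-equivariant map $M^{\wedge T}\to M$. When $T$ is the orbit of a vector $v$ with stabilizer $H_v$, this is a norm map
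\[
N_{H_v}^H M\longrightarrow M.
\]
An \emph{$E_V$-algebra} is an algebra over a $G$-operad that is connected to $\D_V$ by graph equivalences, i.e.\ by maps inducing weak equivalences on all $\Gamma_T$-fixed points. If $G$ acts trivially on $V=\mathbb R^n$, one obtains $E_n$-algebras, which have no norms.

The effect of \emph{localization} on norms is well understood \cite{HH14}, \cite{Hil17}, \cite{Boh18}. For quotients and $G$ trivial, the basic result is due to Burklund \cite[Thm.~1.5]{Bur22}: if $A/x$ has a unital multiplication, then $A/x^q$ is an $E_{q-1}$-algebra. In particular, the Moore spectrum $\Sph/p^q$ is an $E_n$-ring for large $q$. For $G=C_2$ and the sign representation $\sigma$, Hahn--Shi \cite{HS20} and Quinn--Zhu \cite{QZ26} construct ring involutions, or $E_\sigma$-structures, on quotients of Real bordism, and Basu--Das \cite{BD26} construct related twisted algebras. These results need no passage to powers, but they concern a single one dimensional representation.

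There are two formal ways to bring Burklund's theorem into equivariant homotopy theory, and neither settles the question for general $V$. First, one can apply it to the symmetric monoidal category of $G$-spectra. This gives $E_n$-structures, and these need not refine to structures with norms. Indeed, in the Burnside ring of $C_p$ the element
\[
N_e^{C_p}(p^q)=p^q+\frac{p^{pq}-p^q}{p}\,[C_p]
\]
is not divisible by $p^q$, so the $C_p$-spectrum $\Sph/p^q$ has no norm map for any $q\geq1$. Second, if $R$ is an ordinary $E_n$-ring, then $N_e^GR$ is an $E_V$-ring for $\dim V\le n$. This produces examples, but it does not decide whether a given quotient has norms.

\subsection{Main Results}

Throughout, $A$ is a commutative monoid in orthogonal $G$-spectra. We write $\otimes$ for the smash product over $A$, and $X^{\otimes T}$ and $N_K^H$ for the corresponding indexed powers and norms. The cofiber of a map $x\colon J\to A$ is denoted $A/x$. We say that it \emph{is an $E_V$-algebra} if it is equivalent, as a module under $A$, to an $E_V$-algebra in $A$-modules.

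Our first result concerns the $p$-local $G$-sphere $A=\Sph$, which is commutative by \cite{HH14}. In this case we speak of $E_V$-rings. The ring $\B(H)=\pi_0^H\Sph$ is the $p$-local Burnside ring. For $x\in\B(H)$ and $K\le H$, let $a_K(x)$ be the $p$-adic valuation of the mark of $x$ at $K$, i.e.\ of the degree of $x$ on geometric $K$-fixed points.

\begin{mainthm}\label{THMI}
Let $G$ be a $p$-group, and let $x\in\B(G)$ be neither a unit nor a zero divisor. The following are equivalent.
\begin{enumerate}
\item $\Sph/x^q$ is an $E_V$-ring for all sufficiently large $q$.
\item $\Sph/x^q$ is an $E_V$-ring for some $q\ge1$.
\item For some $q\ge1$, the element $x^q$ divides $N_{H_v}^H(x^q)$ in $\B(H)$ for all $H\le G$ and $v\in V$.
\item $a_{H_v}(x)>a_H(x)$ for all $H\le G$ and $v\in V$ with $H_v\ne H$.
\end{enumerate}
Moreover, {\rm(iv)} implies {\rm(i)} for every finite group $G$, provided all marks of $x$ are nonzero multiples of $p$.
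\end{mainthm}

For a general ring $A$ we need the following notion, which involves no coherence data.

\begin{definition}
A \emph{unital module} is an $A$-module $Y$ with a map $A\to Y$. We say that $Y$ \emph{acts on} a module $E$ if $E\to Y\otimes E$ has a retraction in the homotopy category.
\end{definition}

For instance, a module with a unital multiplication acts on itself. Let $\rho$ be the real regular representation of $G$.

\begin{mainthm}\label{THMII}
Let $x\colon J\to A$ be a map of modules over the underlying nonequivariant ring of $A$. Suppose that all $G$-conjugates of $A/x$ act on $A/x$. Then, for every $q\ge1$,
\[
A/N_e^G(x)^q \quad\text{is an $E_{q\rho-1}$-algebra.}
\]
\end{mainthm}

If $x$ is a homotopy class generating a $G$-stable ideal of $\pi_*^eA$, the hypothesis holds as soon as $A/x$ has a unital multiplication. Every $V$ embeds in $q\rho-1$ for large $q$.

Our last theorem describes which modules become $E_V$-algebras after a nilpotent thickening. Write $\idl R$ for the thick tensor ideal generated by $R$ in the homotopy category of equivariant $A$-modules.

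\begin{mainthm}\label{THMIII}
Suppose $V^G\ne0$, and let $R$ be a $G$-equivariant unital module that acts on itself. The following are equivalent.
\begin{enumerate}
\item There is an $E_V$-algebra $M$ with $\idl M=\idl R$.
\item $R\in\idl{N_{G_v}^GR}$ for every $v\in V$.
\end{enumerate}
If these conditions hold and $R$ is compact, then $M$ can be chosen compact.
\end{mainthm}

For a finite $p$-local $G$-spectrum $X$, let $t_X(H)\in\{0,1,\dots,\infty\}$ be the chromatic type of the geometric fixed points $\Phi^HX$.

\begin{maincor}\label{CORIV}
Suppose $V^G\ne0$. There is a finite $p$-local $E_V$-ring $M$ with $t_M=t_X$ if and only if $t_X(H_v)\le t_X(H)$ for all $H\le G$ and $v\in V$.
\end{maincor}

These results are proven in \S\ref{PROOFS SEC}. The existence statements all follow from one criterion, Proposition~\ref{CRIT PROP}.

\begin{remark}
Norms of Burklund's algebras, together with coinduction and homotopy limits, already yield the case $V\supseteq\rho$ of Corollary~\ref{CORIV}. They also yield a version of Theorem~\ref{THMII} for representations of dimension at most $q-1$. Theorem~\ref{THMII} reaches dimension $q|G|-1$. For invariant $x$, this is all that \cite[Thm.~1.5]{Bur22} provides on the underlying quotient $A/x^{q|G|}$.
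\end{remark}

\begin{remark}
We make no claim that the exponents are optimal or that the structures are unique. When $G$ is not a $p$-group, we do not treat elements for which equality occurs in Theorem~\ref{THMI}(iv), such as $x=p$ with $p\nmid|G|$.
\end{remark}

\subsection{Examples}

\begin{enumerate}[label=(\alph*)]
\item Let $G=C_p$ act nontrivially on $V$. For $a,b\ge1$, let $x$ have mark $p^a$ at $e$ and $p^b$ at $C_p$. Then $\Sph/x^q$ is an $E_V$-ring for large $q$ if and only if $a>b$.

\item For any $G$, the two-cell complex $\Sph/N_e^G(p)^q$ is an $E_{q\rho-1}$-ring when $p$ is odd. The same holds for $\Sph/N_e^G(4)^q$ when $p=2$.

\item Let $A=MU_{\mathbb R}$. A nonzero $x\in\pi_{2k}MU$ lifts uniquely to $\bar x\in\pi_{k\rho}^{C_2}MU_{\mathbb R}$ \cite{HK01}, so that $N_e^{C_2}(x)=\pm\bar x^2$, and $MU/x$ has a unital multiplication \cite{Str99}. Applying Theorem~\ref{THMII} and taking smash products, we find that
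\[
MU_{\mathbb R}/(\bar x_1^{2q},\dots,\bar x_n^{2q})
\]
is an $E_{(q-1)+q\sigma}$-algebra over $MU_{\mathbb R}$ for any such classes $\bar x_i$.

\item Let $G=C_4$ and $V=\mathbb R\oplus\mathbb C$, with the generator acting on $\mathbb C$ by $i$. The conditions of Corollary~\ref{CORIV} are $t_X(e)\le t_X(C_2)$ and $t_X(e)\le t_X(C_4)$. Adding a sign representation to $V$ imposes the further condition $t_X(C_2)\le t_X(C_4)$.
\end{enumerate}

\subsection{Outline}

We follow Burklund's strategy of lifting a quotient to a deformation of the ambient category, in which the obstruction groups vanish. He uses the deformations of Patchkoria--Pstr\k{a}gowski \cite{PP21}, and an obstruction theory based on bar--cobar duality for $E_n$-algebras. We replace both ingredients. Our deformation is the category of right modules over a colored operad, whose colors are the vertices of a punctured cube resolving the quotient. The group permutes these colors, as in the setting of Bonventre--Pereira \cite{BP22}. As a result, the resolution is shorter on $H$-fixed points than on $K$-fixed points for $K<H$. This difference in length is what makes the obstructions to a norm from $K$ to $H$ vanish.

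In \S\ref{PRE SEC} we recall what we need about $G$-spectra and the Fulton--MacPherson operad. In \S\ref{MOD SEC} we set up the two module categories, their indexed products, and cubes in them. In \S\ref{CRIT SEC} we prove the criterion. Here the obstruction theory proceeds one arity at a time, as in the nonequivariant work of Robinson \cite{Rob89} and G\"oppl--Weiss \cite{GoW18}. The main theorems are deduced in \S\ref{PROOFS SEC}. Appendix~\ref{APP SEC} contains two technical proofs postponed from the earlier sections.

\section{Preliminaries}\label{PRE SEC}

\subsection{Equivariant spectra}

Let $\Sp^H$ be the category of orthogonal spectra with $H$-action, with the stable model structure of \cite[\S1.2]{DHLPS}. Writing $S^{-W}$ for the free orthogonal spectrum on a representation $W$, its cofibrations are generated by the maps
\begin{equation}\label{GEN EQ}
\Ind_L^H\bigl(S^{-W}\wedge(S^{k-1}\to D^k)_+\bigr),
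\end{equation}
where $L\le H$ and $W$ is an $L$-representation. The model structure is monoidal, has cofibrant unit, and satisfies the monoid axiom. Cofibrant spectra are flat, i.e.\ smashing with them preserves weak equivalences. Fibrant objects are equivariant $\Omega$-spectra. Restriction and induction are both left Quillen. We usually omit restrictions from the notation.

For a finite $H$-set $T$, we write $T/H$ for its set of orbits, $H_t$ for the stabilizer of $t$, and $S^{\pm T}$ for the spheres of the permutation representation $\mathbb R^T$. A spectrum is \emph{$d$-connective} if its homotopy groups vanish in degrees below $d$.

The derived geometric fixed point functor $\Phi^L$ is exact and symmetric monoidal, and $\Phi^L\Sigma^\infty X\simeq\Sigma^\infty X^L$. It annihilates spectra induced, or equivalently coinduced, from proper subgroups of $L$. On indexed smash products it satisfies \cite[App.~B]{HHR16}
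\begin{equation}\label{DIAG EQ}
\Phi^L\Bigl(\bigwedge_{t\in T}X_t\Bigr)\simeq\bigwedge_{Lt\in T/L}\Phi^{L_t}X_t.
\end{equation}

\begin{lemma}\label{CONN LEM}
If $\Phi^LX$ is $d$-connective for all $L\le H$, then $\pi_k^HX=0$ for $k<d$.
\end{lemma}

\begin{proof}
The fiber of $X^H\to\Phi^HX$ is built from nonnegative suspensions of the spectra $X^L$ with $L<H$. The claim follows by induction on $H$.
\end{proof}

\subsection{The Fulton--MacPherson operad}

Let $\F_V$ be the Fulton--MacPherson operad of $V$ \cite{Sal01}, \cite{Sin04}, \cite[\S5]{LV14}. It is natural in isometries of $V$, and is thus a $G$-operad. We use the following standard properties.
\begin{enumerate}[label=(\alph*)]
\item $\F_V(0)$ and $\F_V(1)$ are points. For $r\ge2$, the space $\F_V(r)$ is a compact smooth $G\times\Sigma_r$-manifold with corners. Its interior is the space of configurations of $r$ distinct points in $V$, modulo translations and dilations.
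\item In positive arities, the underlying operad of sets is freely generated by these interiors. The boundary $\partial\F_V(r)$ consists of the decomposable elements.
\item Composition with $\F_V(0)$ forgets points.
\end{enumerate}

The following is an equivariant form of a theorem of Salvatore \cite{Sal01}. We give a proof in \S\ref{DISK SEC}.

\begin{lemma}\label{FM LEM}
The operads $\F_V$ and $\D_V$ are connected by graph equivalences.
\end{lemma}

For a nonempty finite $H$-set $T$, put
\begin{equation}\label{DIM EQ}
d_H(T)=\dim\bigl(V\otimes(\mathbb R^T/\mathbb R)\bigr)^H=\sum_{Ht\in T/H}\dim V^{H_t}-\dim V^H.
\end{equation}
This number can only increase if $H$ is replaced by a subgroup, or $V$ by a larger representation.

\begin{lemma}\label{CELL LEM}
For $r\ge2$, the pair $(\F_V(r),\partial\F_V(r))$ is a finite $G\times\Sigma_r$-CW pair. Each cell outside the boundary has the form $(G\times\Sigma_r)/\Gamma_T\times D^k$, where $H\le G$, the $H$-set $T$ embeds in $V$, and $k\le d_H(T)-1$.
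\end{lemma}

\begin{proof}
The CW structure is given by \cite{Ill78}, after smoothing corners. Normalizing configurations to have barycenter zero and norm one identifies the interior with an open subset of the unit sphere of $V\otimes(\mathbb R^r/\mathbb R)$. The group $\Sigma_r$ acts freely on this subset, so all isotropy groups are graph subgroups. A $\Gamma_T$-fixed configuration is an $H$-equivariant embedding of $T$, and these configurations form an open subset of a sphere of dimension $d_H(T)-1$.
\end{proof}

\section{Modules and right modules}\label{MOD SEC}

In \S\ref{MODEL SEC} we introduce the two categories in which we work. Unital modules are discussed in \S\ref{UNITAL SEC}, and \S\ref{CUBE SEC} expresses quotients in terms of cubes.

\subsection{Model structures and pushout powers}\label{MODEL SEC}

The first category is $\Mod$, the modules over the underlying orthogonal ring spectrum of $A$. The group $G$ acts on it by twisting module structures.

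For the second, let $\Col$ be a $G$-set and let $\Op$ be the geometric realization of a simplicial $G$-operad with colors $\Col$, in the sense of \cite{BP22}. Thus $g\in G$ gives maps $\Op(c_1,\dots,c_n;c_0)\to\Op(gc_1,\dots,gc_n;gc_0)$. Let $\Env$ be the symmetric monoidal envelope of $\Op$. Its objects are the finite families $\vec c=(c_i)_{i\in I}$ of colors, and
\[
\Env\bigl((d_j)_{j\in J},(c_i)_{i\in I}\bigr)=\coprod_{\varphi\colon J\to I}\ \prod_{i\in I}\Op\bigl((d_j)_{j\in\varphi^{-1}(i)};c_i\bigr).
\]
The category $\RMod$ of \emph{right $\Op$-modules} (cf.\ \cite{Fre09}) consists of the continuous functors $\Env^{op}\to\Sp$. It is closed symmetric monoidal under Day convolution, and the representable modules $P_{\vec c}=\Sigma^\infty_+\Env(-,\vec c)$ satisfy $P_{\vec c}\otimes P_{\vec d}\cong P_{\vec c\amalg\vec d}$. The group $G$ acts on $\Env$, and hence on $\RMod$.

Let $\V$ denote either $\Mod$ or $\RMod$, with unit $\one$, and let $\V^H$ be the category of $H$-equivariant objects for the action just described. In particular, $\Mod^H$ is the category of $A$-modules in $\Sp^H$. For $X,Y\in\V^H$ there is a mapping spectrum $\map(X,Y)\in\Sp^H$. We denote its zeroth space by $\Map(X,Y)$, and the $H$-fixed points of that space by $\Map^H(X,Y)$.

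An \emph{equivariant family} $(X_t)_{t\in T}$ over a finite $H$-set consists of objects of $\V$ together with isomorphisms $hX_t\cong X_{ht}$ that are compatible with multiplication in $H$. Equivalently, it is a choice of $X_t\in\V^{H_t}$ for one $t$ in each orbit. Its wedge and its tensor product $\bigotimes_tX_t$ are objects of $\V^H$.

The only \emph{basic object} of $\Mod^L$ is $A$. The basic objects of $\RMod^L$ are the $P_{\vec c}$ for which $\vec c\colon I\to\Col$ is a map of $L$-sets; for these, $\map(P_{\vec c},X)$ is the $L$-spectrum $X(\vec c)$. In both cases, basic objects are closed under restriction, conjugation and indexed tensor products.

\begin{proposition}\label{MODEL PROP}
The category $\V^H$ has a stable model structure, enriched over $\Sp^H$, in which $f$ is a weak equivalence (resp.\ fibration) if $\map(P,f)$ is one in $\Sp^L$ for all $L\le H$ and all basic $P\in\V^L$. The generating (trivial) cofibrations are the maps $\Ind_L^H(P\wedge i)$, for $i$ a generating (trivial) cofibration of $\Sp^L$. Restriction and induction are left Quillen.
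\end{proposition}

\begin{proof}
By the small object argument, the model structure exists provided that relative cell complexes on the proposed trivial cofibrations are weak equivalences. For $\Mod$ this is the monoid axiom. For $\RMod$, evaluate $\Ind_L^H(P_{\vec c}\wedge i)$ at an $L'$-equivariant family $\vec d$. By the double coset formula, the result is a wedge of maps
\[
\Ind_K^{L'}\bigl(\Env(\vec d,h\vec c)_+\wedge hi\bigr),\qquad K=L'\cap hLh^{-1}.
\]
Since $\Env(\vec d,h\vec c)$ is a $K$-CW complex, this is a (trivial) cofibration when $i$ is. Colimits are computed levelwise, so the condition holds. Stability is inherited from spectra. The remaining claims are checked on generators, using the projection and double coset formulas.
\end{proof}

The next result is a stable counterpart of the results on pushout powers in \cite[\S6]{BP21} and \cite[\S4.2]{BP22}. Its proof is postponed to \S\ref{PP SEC}.

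\begin{proposition}\label{PP PROP}
Let $(f_t\colon X_t\to Y_t)_{t\in T}$ be an equivariant family of cofibrations.
\begin{enumerate}
\item The pushout product $\square_tf_t$ is a cofibration in $\V^H$, and it is trivial if some $f_t$ is trivial.
\item If the $X_t$ are cofibrant, then so are $\bigotimes_tX_t$ and the source of $\square_tf_t$.
\end{enumerate}
Moreover, indexed tensor products preserve weak equivalences between families of cofibrant objects.
\end{proposition}

We will also use the standard filtration
\begin{equation}\label{FILT EQ}
\bigotimes_tX_t=Z_0\to Z_1\to\dots\to Z_{|T|}=\bigotimes_tY_t.
\end{equation}
Here $Z_{k-1}\to Z_k$ is a pushout of the wedge of the maps $\bigotimes_{t\notin\alpha}X_t\otimes\square_{t\in\alpha}f_t$, over the subsets $\alpha\subseteq T$ of size $k$. The last map is $\square_tf_t$.

\subsection{Unital modules}\label{UNITAL SEC}

By Proposition~\ref{PP PROP}, the category $\Ho(\Mod^H)$ is closed symmetric monoidal, and indexed tensor products descend to monoidal functors of homotopy categories. We write $\Hom$ for the internal hom. A unital module $Y$, with fiber $J\to A$, acts on $E$ if and only if $J\otimes E\to E$ is null. By adjunction, this holds if and only if $\Hom(Y,E)\to E$ has a section. The following is immediate from the definition.

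\begin{lemma}\label{ACT LEM}
\begin{enumerate}
\item If $Y$ acts on $E$, then $E\in\idl Y$, and $Y$ acts on $E\otimes X$ and $\Hom(X,E)$ for all $X$.
\item If $Y$ acts on $E$ and $Y'\to Y$ is a unital map, then $Y'$ acts on $E$.
\item If $(Y_t)$ and $(E_t)$ are equivariant families and $Y_t$ acts on $E_t$ in $\Ho(\Mod^{H_t})$ for all $t$, then $\bigotimes_tY_t$ acts on $\bigotimes_tE_t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{NEC LEM}
Let $M$ be an $E_V$-algebra. For each finite $H$-subset $T\subseteq V$ there is a unital map $M^{\otimes T}\to M$ in $\Ho(\Mod^H)$. If $V^G\ne0$, then $M$ acts on itself.
\end{lemma}

\begin{proof}
The map is given by a $\Gamma_T$-fixed point of the operad, precomposed with a cofibrant replacement. It is unital because the operad is equivariantly weakly contractible in arity $0$. If $V^G\ne0$, there is a $G$-fixed binary operation, and this is unital because the same holds in arity $1$.
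\end{proof}

\subsection{Cubes}\label{CUBE SEC}

Let $U$ be a finite $H$-set. A \emph{cube} in $\V^H$ is an equivariant functor $\alpha\mapsto Y_\alpha$ on the poset of subsets of $U$. We require each $Y_\alpha$ to be cofibrant in $\V^{H_\alpha}$. Let $I=[0,1]$, based at $1$. The \emph{total cofiber} of $Y$ is the coend
\[
C(Y)=\int^{\alpha\subseteq U}I^{\wedge(U\setminus\alpha)}\wedge Y_\alpha,
\]
where the maps between smash powers of $I$ insert the coordinate $0$. Adding the subsets in order of decreasing size filters $C(Y)$ by cofibrations, with quotients
\begin{equation}\label{CUBEFILT EQ}
\bigvee_{|\alpha|=k}S^{U\setminus\alpha}\wedge Y_\alpha.
\end{equation}

Suppose now that $Y_\emptyset=\one$. Projecting to the last quotient gives a map
\[
S^{-U}\wedge C(Y)\longrightarrow S^{-U}\wedge S^U\wedge\one\xrightarrow{\ \sim\ }\one,
\]
and we let $M(Y)$ be its mapping cone. This is a cofibrant model for the homotopy limit of the $Y_\alpha$ with $\alpha\ne\emptyset$.

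\begin{lemma}\label{CUBE LEM}
\begin{enumerate}
\item The map $\one\to M(Y)$ is a cofibration with cofiber $S^1\wedge S^{-U}\wedge C(Y)$, and $M$ preserves levelwise weak equivalences.
\item $M(Y)$ is a finite iterated extension of the objects $\bigvee_{|\alpha|=k}S^1\wedge S^{-\alpha}\wedge Y_\alpha$ with $k\ge1$.
\item Suppose $Y_\alpha=\bigotimes_{u\in\alpha}Q_u$ for an equivariant family of unital modules $Q_u\simeq A/x_u$. Then $M(Y)\simeq A/\bigotimes_{u\in U}x_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{CUBEFILT EQ}. So does (ii), since $M(Y)\simeq S^1\wedge S^{-U}\wedge C'$ for $C'$ the penultimate stage of the filtration. In the situation of (iii), we have
\[
S^{-U}\wedge C(Y)\cong\bigotimes_{u\in U}\bigl(S^{-1}\wedge\Cone(A\to Q_u)\bigr)
\]
over $A$, and each factor is equivalent over $A$ to the fiber of $A\to Q_u$.
\end{proof}

\section{A criterion for $E_V$-structures}\label{CRIT SEC}

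In \S\ref{OBS SEC} we locate the obstructions to an $\F_V$-action. In \S\ref{VAN SEC} we show that they vanish for suitable cubes of representable right modules.

\subsection{Obstruction theory}\label{OBS SEC}

\begin{proposition}\label{OBS PROP}
Let $\eta\colon\one\to X$ be a cofibration in $\V^G$ with $X$ fibrant, and let $\bar X$ be its cofiber. Suppose that
\[
\pi_k^H\map(\bar X^{\otimes T},X)=0\qquad\text{for }k\le d_H(T)-2,
\]
for all $H\le G$ and all finite $H$-subsets $T\subseteq V$ with $|T|\ge2$. Then $X$ is an $\F_V$-algebra with unit $\eta$.
\end{proposition}

\begin{proof}
We construct $G\times\Sigma_r$-maps $f_r\colon\F_V(r)\to\Map(X^{\otimes r},X)$ by induction, starting with $f_0=\eta$ and $f_1=\mathrm{id}$. Let $r\geq2$, and suppose that the $f_s$ with $s<r$ respect all partial compositions that involve only arities below $r$. Let $\partial X^{\otimes r}$ be the source of $\eta^{\square r}$, i.e.\ the colimit of the $X^{\otimes\alpha}$ over proper subsets $\alpha\subset\{1,\dots,r\}$. There is an equivariant square
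\[
\begin{array}{ccc}
\partial\F_V(r)&\longrightarrow&\Map(X^{\otimes r},X)\\
\big\downarrow&&\big\downarrow\\
\F_V(r)&\longrightarrow&\Map(\partial X^{\otimes r},X).
\end{array}
\]
The top map sends $a\circ_ib$ to $f(a)\circ_if(b)$. It is well defined by freeness. It is continuous because the composition maps exhibit $\partial\F_V(r)$ as a quotient of a compact space. The bottom map sends $a$ to the map whose restriction to $X^{\otimes\alpha}$ is $f(a|_\alpha)$, where $a|_\alpha$ forgets the points outside $\alpha$. Forgetting points from $a\circ_ib$ gives a composite of restrictions of $a$ and $b$, so the square commutes by the inductive hypothesis. An equivariant lift in the square is exactly a choice of $f_r$ that continues the induction.

We build the lift over the cells of Lemma~\ref{CELL LEM}. For a $k$-cell with isotropy $\Gamma_T$, we must lift $S^{k-1}\to D^k$ against
\[
\Map^H(X^{\otimes T},X)\to\Map^H(\partial X^{\otimes T},X).
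\]
By Proposition~\ref{PP PROP}, this is the map on $H$-fixed zeroth spaces of a fibration between fibrant $H$-spectra, with fiber $\map(\bar X^{\otimes T},X)$. The obstruction therefore lies in $\pi^H_{k-1}$ of this fiber, including when $k=0$. That group vanishes, since $k\le d_H(T)-1$.
\end{proof}

\subsection{Vanishing of the obstructions}\label{VAN SEC}

Fix a map $\pi\colon U\to\bar U$ of finite $G$-sets and an equivariant family $(Q_u)_{u\in U}$ of cofibrant unital $A$-modules. Let $\Col$ be the $G$-poset of nonempty subsets of $U$ on which $\pi$ is injective. Define a cube $Q$ in $\Mod^G$ by
\[
Q_\alpha=\bigotimes_{u\in\alpha}Q_u\quad\text{for }\alpha\in\Col\cup\{\emptyset\},\qquad Q_\alpha=*\quad\text{otherwise}.
\]
When $\pi$ is the identity, this is the cube of Lemma~\ref{CUBE LEM}(iii). For $\gamma\subseteq T\times U$ we write $Q^\gamma=\bigotimes_{(t,u)\in\gamma}Q_u$.

\begin{definition}
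Let $L\le G$ and let $T$ be a finite $L$-set. A \emph{direction} is an $L$-orbit $\omega\subseteq T\times\bar U$. A \emph{lift} of $\omega$ is an $L$-orbit $s\subseteq T\times U$ that maps bijectively to $\omega$. A direction is \emph{effective} for $E\in\Mod^L$ if it has a lift $s$ such that $Q^s$ acts on $E$ in $\Ho(\Mod^L)$. For $\alpha\in\Col^L$, let $\ell(T,\alpha)$ be the number of directions that are effective for $Q_\alpha$.
\end{definition}

\begin{proposition}\label{CRIT PROP}
Suppose that
\begin{equation}\label{CRIT EQ}
\ell(T,\alpha)\ \ge\ d_L(T)+|T/L|+|\alpha/L|-2
\end{equation}
for all $L\le G$, all finite $L$-subsets $T\subseteq V$ with $|T|\ge2$, and all $\alpha\in\Col^L$. Then $M(Q)$ is equivalent under $A$ to an $\F_V$-algebra whose underlying module is cofibrant.
\end{proposition}

\begin{proof}
\emph{Step 1: lifting $M(Q)$ to right modules.}
The small object argument in equivariant $\Col$-diagrams gives natural and equivariant trivial cofibrations $Q_\alpha\to\hat Q_\alpha$, with $\hat Q_\alpha$ fibrant in $\Mod^{G_\alpha}$. (The free diagram on a trivial cofibration is levelwise an indexed wedge of its conjugates.) We extend $\hat Q$ to a cube by setting $\hat Q_\alpha=Q_\alpha$ for $\alpha\notin\Col$. Define a $G$-operad with colors $\Col$ by
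\[
\Op(\alpha_1,\dots,\alpha_n;\alpha_0)=\bigl|\mathrm{Sing}\,\Map(\hat Q_{\alpha_1}\otimes\dots\otimes\hat Q_{\alpha_n},\hat Q_{\alpha_0})\bigr|,
\]
with $G$ acting by conjugation. The $\hat Q_\alpha$ form an $\Op$-algebra, and so define a functor
\[
\mathrm{Re}\colon\RMod\to\Mod,\qquad\mathrm{Re}(X)=\int^{\vec c\in\Env}X(\vec c)\wedge\bigotimes_i\hat Q_{c_i}.
\]
This is a $G$-equivariant, strong symmetric monoidal left adjoint that commutes with smashing with spectra. It sends basic objects to cofibrant modules by Proposition~\ref{PP PROP}, so it is left Quillen on equivariant objects.

The maps in the cube $\hat Q$ give nullary and unary operations of $\Op$. We thus obtain a cube $P$ in $\RMod^G$, with $P_\emptyset=\one$, with $P_\alpha$ the module represented by the color $\alpha$ for $\alpha\in\Col$, and with $P_\alpha=*$ otherwise. Choose a trivial cofibration $M(P)\to X$ with $X$ fibrant. Then
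\[
M(Q)\xrightarrow{\ \sim\ }M(\hat Q)\cong\mathrm{Re}(M(P))\xrightarrow{\ \sim\ }\mathrm{Re}(X),
\]
so it suffices to make $X$ an $\F_V$-algebra. We will show, for $L$ and $T$ as in the statement, that
\begin{equation}\label{GOAL EQ}
\Phi^L\map(\bar X^{\otimes T},X)\quad\text{is $(d_L(T)-1)$-connective.}
\end{equation}
Since $d_L(T)\ge d_H(T)$ for $L\le H$, Lemma~\ref{CONN LEM} and Proposition~\ref{OBS PROP} then finish the proof.

\emph{Step 2: geometric fixed points.}
Put $W=T\times U$. For $\gamma\subseteq W$ with slices $\gamma_t\subseteq U$, let $P^\gamma=\bigotimes_tP_{\gamma_t}$. This module is representable if $\gamma\to T\times\bar U$ is injective, and is $*$ otherwise. For $Y\in\RMod^L$, abbreviate $Y(\gamma)=\map(P^\gamma,Y)$. By Lemma~\ref{CUBE LEM}(i) and Proposition~\ref{PP PROP},
\[
\bar X^{\otimes T}\simeq S^T\wedge S^{-W}\wedge C(\gamma\mapsto P^\gamma).
\]
Hence $\map(\bar X^{\otimes T},X)\simeq S^{-T}\wedge S^W\wedge Z$, where
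\[
Z=\int_{\gamma\subseteq W}\map\bigl(I^{\wedge(W\setminus\gamma)},X(\gamma)\bigr).
\]
Restrict to the $L$-invariant subsets $\gamma$, and to the $L$-fixed points of the spaces $I^{\wedge(W\setminus\gamma)}$. This gives a map $Z\to Z'$, where $Z'$ is the total fiber of an ordinary $|W/L|$-dimensional cube of $L$-spectra. Filter both sides by $|\gamma|$. On layers, the map is
\[
\prod_{|\gamma|=k}\Omega^{W\setminus\gamma}X(\gamma)\longrightarrow\prod_{|\gamma|=k,\ L\gamma=\gamma}\Omega^{(W\setminus\gamma)/L}X(\gamma).
\]
The factors with $\gamma$ not invariant assemble into spectra coinduced from proper subgroups. For invariant $\gamma$, the sphere $S^{W\setminus\gamma}$ is obtained from its fixed points by attaching finitely many cells with proper isotropy. So the map is an equivalence after applying $\Phi^L$, and $\Phi^LZ\simeq\Phi^LZ'$.

Let $\Theta(Y)$ be the total homotopy cofiber of the contravariant cube $\gamma\mapsto\Phi^LY(\gamma)$, indexed by the $L$-invariant subsets of $W$. The total fiber of an $n$-cube of spectra is the $n$-fold desuspension of its total cofiber. Therefore $\Phi^LZ\simeq\Sigma^{-|W/L|}\Theta(X)$, and
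\[
\Phi^L\map(\bar X^{\otimes T},X)\simeq\Sigma^{-|T/L|}\Theta(X).
\]
The functor $\Theta$ preserves weak equivalences and cofiber sequences, and annihilates modules induced from proper subgroups of $L$. By Lemma~\ref{CUBE LEM}(ii), the spectrum in \eqref{GOAL EQ} is thus a finite iterated extension of the spectra
\[
\Sigma^{1-|\alpha/L|-|T/L|}\,\Theta(P_\alpha),\qquad\alpha\in\Col^L.
\]
In view of \eqref{CRIT EQ}, it remains to prove that $\Theta(P_\alpha)$ is $\ell(T,\alpha)$-connective.

\emph{Step 3: counting directions.}
List the directions as $\omega_1,\dots,\omega_n$. For fibrant $E\in\Mod^L$, let $\Theta_j(E)$ be the total homotopy cofiber of the cube
\[
\gamma\longmapsto
\begin{cases}
\Sigma^\infty_+\Map^L(Q^\gamma,E)&\text{if }\gamma\to T\times\bar U\text{ is injective},\\
*&\text{otherwise},
\end{cases}
\]
indexed by the $L$-invariant $\gamma\subseteq W$ that lie over $\omega_1\cup\dots\cup\omega_j$. Each $\Theta_j$ preserves weak equivalences of fibrant objects, and so is a functor on $\Ho(\Mod^L)$. Geometric fixed points of suspension spectra are computed on spaces, and the natural maps $Q^\gamma\to\bigotimes_t\hat Q_{\gamma_t}$ are weak equivalences of cofibrant objects. Hence $\Theta(P_\alpha)\simeq\Theta_n(\hat Q_\alpha)$.

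We claim that $\Theta_j(E)$ is $m$-connective whenever $m$ of the directions $\omega_1,\dots,\omega_j$ are effective for $E$. For $j=0$ this holds because $\Theta_0(E)$ is a suspension spectrum. For $j\geq 1$, an entry of the cube is trivial unless the part of $\gamma$ over $\omega_j$ is empty or a single lift. This gives a cofiber sequence
\[
\bigvee_{s\text{ a lift of }\omega_j}\Theta_{j-1}\bigl(\Hom(Q^s,E)\bigr)\longrightarrow\Theta_{j-1}(E)\longrightarrow\Theta_j(E).
\]
Suppose that $m'$ of the first $j-1$ directions are effective for $E$. By Lemma~\ref{ACT LEM}(i), they are also effective for each $\Hom(Q^s,E)$. By induction the first two terms are $m'$-connective, and thus so is the third. If $\omega_j$ is effective for $E$, then one of the maps $\Hom(Q^s,E)\to E$ has a section, and so the first map of the sequence has a section. In that case $\Theta_j(E)$ is the suspension of a summand of the first term, and is $(m'+1)$-connective. This proves the claim, and with it the proposition.
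\end{proof}

\section{$E_V$-structures on quotients}\label{PROOFS SEC}

We now choose families $(Q_u)$ to which Proposition~\ref{CRIT PROP} applies. In \S\ref{NORM SEC} the set $U$ is free, which gives Theorem~\ref{THMII}. Adding fixed points to $U$ gives Theorem~\ref{THMI} in \S\ref{MOORE SEC}. In \S\ref{THICK SEC} we use all orbit types to prove Theorem~\ref{THMIII}.

\subsection{Quotients by norms}\label{NORM SEC}

Let $U_m$ be the free $G$-set with $m$ orbits, so that $\mathbb R^{U_m}=m\rho$ and $\dim(m\rho-1)^K=|U_m/K|-1$. If $V$ embeds in $m\rho-1$, then \eqref{DIM EQ} gives
\begin{equation}\label{COUNT EQ}
|(T\times U_m)/L|=\sum_{Lt\in T/L}|U_m/L_t|\ \ge\ d_L(T)+|T/L|+|U_m/L|-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THMII}]
Let $V=q\rho-1$ and $U=\bar U=U_q$, with $\pi$ the identity. Let $(Q_u)$ be the equivariant family with value $A/x$ at one point of each orbit. By Lemma~\ref{CUBE LEM}(iii), we have $M(Q)\simeq A/N_e^G(x)^q$. By hypothesis, each $Q_u$ acts on each $Q_{u'}$.

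A direction is a free orbit $s=L(t,u)$, with $Q^s\cong N_e^LQ_u$. Any $\alpha\in\Col^L$ contains an orbit $Lu'$, so $Q_\alpha$ has $N_e^LQ_{u'}$ as a tensor factor. By Lemma~\ref{ACT LEM}, every direction is effective for $Q_\alpha$. Thus \eqref{CRIT EQ} follows from \eqref{COUNT EQ}.
\end{proof}

\subsection{Moore spectra}\label{MOORE SEC}

In this subsection $A=\Sph$. Let $p^\epsilon$ be the $p$-part of $|G|$. We recall from \cite[Ch.~1]{tD79} that an element of $\B(H)$ is determined by its marks, and is a unit if and only if all of them are. Every conjugation invariant function from the subgroups of $H$ to $p^\epsilon\mathbb Z_{(p)}$ is a system of marks. Hence, if $z$ has nonzero marks,
\begin{equation}\label{DIV EQ}
a_K(y)\ge a_K(z)+\epsilon\ \text{ for all }K\le H\quad\Longrightarrow\quad z\text{ divides }y\text{ in }\B(H).
\end{equation}
If $H$ is a $p$-group, all marks of an element are congruent modulo $p$.

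An equivariant family $w=(w_t)_{t\in T}$, with $w_t\in\B(L_t)$, has indexed products $w^\alpha\in\B(L_\alpha)$ for $\alpha\subseteq T$. By \eqref{DIAG EQ},
\begin{equation}\label{MARK EQ}
a_K(w^\alpha)=\sum_{Kt\in\alpha/K}a_{K_t}(w_t).
\end{equation}

\begin{lemma}\label{KAPPA LEM}
There is an integer $\kappa\ge1$, depending only on $G$ and $p$, with the following property. Let $y,z\in\B(G)$ have nonzero marks, let $L\le G$, and let $T$ be a transitive $L$-set. If
\[
a_{K_t}(y)\ge a_K(z)+\kappa\qquad\text{for all }K\le L,\ t\in T,
\]
then $(\Sph/y)^{\otimes T}$ acts on $\Sph/z$ in $\Ho(\Mod^L)$.
\end{lemma}

\begin{proof}
Let $D=\Hom(\Sph/z,\Sph/z)$, with unit $\iota\colon\Sph\to D$. The groups $\pi_i^K\Sph$ are finite for $i\ge1$, and $z$ acts injectively on $\pi_0^K\Sph$. So for $1\le i\le|G|+1$, the order of $\pi_i^K(\Sph/z)$ is bounded independently of $z$. Consider the exact sequence
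\[
\pi_{i+1}^K(\Sph/z)\to\pi_i^KD\to\pi_i^K(\Sph/z),
\]
in which $z\iota$ maps to zero when $i=0$. It shows that there is a $\delta$, depending only on $G$ and $p$, such that $p^\delta$ annihilates $z\iota$ and all $\pi_i^KD$ with $1\le i\le|G|$. Put $\beta=\delta+\epsilon$ and $\kappa=\beta|G|+\epsilon+1$.

For an equivariant family $w$ over $T$, let $Z(w)$ be the fiber of $\Sph\to\bigotimes_t\Sph/w_t$. We must show that the composite $Z(y)\to\Sph\to D$ is null. Represent $w$ by an equivariant family of maps $J_t\to\Sph$ with $J_t\simeq\Sph$ cofibrant. Then $Z(w)$ is the equivariant homotopy colimit of the modules $\bigotimes_{t\in\alpha}J_t\simeq\Sph$ over the nonempty $\alpha\subseteq T$. Its skeletal filtration has one $k$-cell for each chain $\alpha_0\supsetneq\dots\supsetneq\alpha_k$, and $L$ permutes these cells. In particular $Z(w)$ has dimension less than $|G|$. The map to $\Sph$ is $w^\alpha$ on the $0$-cell $\alpha$. Factoring $p^\beta w$ through $w$ gives a filtered map
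\begin{equation}\label{STEP EQ}
Z(p^\beta w)\to Z(w)
\end{equation}
over $\Sph$. On filtration quotients, it multiplies the cell of a chain by the indexed product $(p^\beta)^{\alpha_0}$. This element is divisible by $p^\delta$, by \eqref{DIV EQ} and \eqref{MARK EQ}.

By hypothesis and \eqref{DIV EQ}, we can write $y=p^{\beta|G|}w_t$ in $\B(L_t)$, and then $z$ divides $w^\alpha$ for all $\alpha\ne\emptyset$. We show by induction on $k\le|G|$ that $Z(p^{\beta k}w)\to D$ is null on the $(k-1)$-skeleton, the case $k=0$ being vacuous. If this holds for some $k<|G|$, then the restriction to the $k$-skeleton factors through the $k$-th filtration quotient. It is then given by elements of the groups $\pi_k^KD$, one for each orbit of cells. These elements are annihilated by $p^\delta$; for $k=0$, this is because they are multiples of $z\iota$. Precomposing with a map \eqref{STEP EQ} thus gives a map that is null on the $k$-skeleton. The case $k=|G|$ is the desired statement.
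\end{proof}

\begin{proof}[Proof of Theorem \ref{THMI}]
When $G$ is a $p$-group, the hypothesis on $x$ says that all of its marks are nonzero multiples of $p$. Clearly (i) implies (ii).

Assume (ii), and put $z=x^q$ and $T=Hv$. The composite of $z^T=N_{H_v}^H(z)$ with the unit of $(\Sph/z)^{\otimes T}$ is an indexed power of a null map. By Lemma~\ref{NEC LEM}, the element $z^T$ therefore vanishes in $\pi_0^H(\Sph/z)=\B(H)/z$. This is (iii).

Assume (iii), and write $z^T=zw$. If $H_v\ne H$, then $a_e(w)=(|T|-1)a_e(z)>0$. As $H$ is a $p$-group, it follows that $a_H(w)>0$. Hence $a_{H_v}(z)=a_H(z^T)>a_H(z)$, which is (iv).

Finally, let $G$ be any finite group, let the marks of $x$ be nonzero multiples of $p$, and assume (iv). We first factor $x^q$. Choose $m\geq1$ such that $V$ embeds in $m\rho-1$, and put $b=|G|+\epsilon+1$. Since $a_K(N_e^G(p))=[G:K]$, by \eqref{DIV EQ} we have $x^b=N_e^G(p)\,y$ for some $y\in\B(G)$. By (iv) and the choice of $b$,
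\begin{equation}\label{MONO EQ}
a_{K_v}(y)\ge a_K(y)\ge1\qquad\text{for all }K\le G,\ v\in V.
\end{equation}
Let $q$ be large, and write $q=bmc+h$ with $0\le h<bm$. Let $j$ be maximal with $\kappa(1+\dots+j)\le mc$. Put $s_i=\kappa i$ for $1\le i<j$, and define $s_j$ by $s_1+\dots+s_j=mc$. Then $s_{i+1}\ge s_i+\kappa$, and $s_j<\kappa(2j+1)=O(\sqrt q)$. Setting $z_i=y^{s_i}$ for $i<j$ and $z_j=y^{s_j}x^h$, we obtain
\[
x^q=N_e^G(p^c)^m\,z_1\cdots z_j.
\]
For $q$ large enough and all $L\le G$, the following hold in $\Ho(\Mod^L)$.
\begin{enumerate}[label=(\alph*)]
\item $(\Sph/z_{i+1})^{\otimes Lv}$ acts on $\Sph/z_i$ for all $v\in V$ and $i<j$. This follows from \eqref{MONO EQ} and Lemma~\ref{KAPPA LEM}.
\item $N_e^L(\Sph/p^c)$ acts on every $\Sph/z_i$. This also follows from Lemma~\ref{KAPPA LEM}, since $c$ grows linearly in $q$ while $a_K(z_i)=O(\sqrt q)$.
\item $N_e^L(\Sph/p^c)$ acts on itself. Indeed, the ordinary Moore spectrum $\Sph/p^c$ has a unital multiplication for $c\ge2$.
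\end{enumerate}

Now take $U=\bar U=U_m\amalg\{1,\dots,j\}$, with trivial action on the second summand and $\pi$ the identity. Put $Q_u=\Sph/p^c$ for $u\in U_m$, and $Q_i=\Sph/z_i$. Then $M(Q)\simeq\Sph/x^q$ by Lemma~\ref{CUBE LEM}(iii).

Let $\alpha\in\Col^L$ contain exactly $j'$ of the points $1,\dots,j$, so that $|\alpha/L|\le|U_m/L|+j'$. By (b) and (c), all directions in $T\times U_m$ are effective for $Q_\alpha$. Fix $t\in T$. By (a), the direction $Lt\times\{i+1\}$ is effective whenever $i\in\alpha$ and $i<j$. Using \eqref{COUNT EQ}, we conclude that
\[
\ell(T,\alpha)\ge|(T\times U_m)/L|+j'-1\ge d_L(T)+|T/L|+|\alpha/L|-2.
\]
Proposition~\ref{CRIT PROP} now gives (i).
\end{proof}

\subsection{Thick tensor ideals}\label{THICK SEC}

We return to a general ring $A$, and fix a unital module $R\in\Mod^G$ that acts on itself.

\begin{lemma}\label{NORMIDEAL LEM}
Let $(X_t)$ be an equivariant family over a finite $H$-set $T$, with $X_t\in\idl R$ in $\Ho(\Mod^{H_t})$. Then $\bigotimes_tX_t\in\idl{R^{\otimes T}}$.
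\end{lemma}

\begin{proof}
We use induction on $|T|$, for all $H$ at once. If $T$ has several orbits, the claim follows from the inclusion $\idl Y\otimes\idl{Y'}\subseteq\idl{Y\otimes Y'}$.

Let $T=H/K$, and consider the class of those $X\in\idl R$ in $\Ho(\Mod^K)$ with $N_K^HX\in\idl{R^{\otimes T}}$. It contains $R$, and is closed under retracts and under tensoring with arbitrary modules. It remains to treat an extension $X'\to X\to X''$ of two of its members. By \eqref{FILT EQ}, the norm $N_K^HX$ is built from $N_K^HX'$, $N_K^HX''$, and the modules
\[
\Ind_{H_\alpha}^H\Bigl(\bigotimes_{t\notin\alpha}X'_t\otimes\bigotimes_{t\in\alpha}X''_t\Bigr),\qquad\emptyset\ne\alpha\subsetneq T.
\]
The group $H_\alpha$ has several orbits on $T$, so the inner product lies in the ideal generated by the restriction of $R^{\otimes T}$. By the projection formula, its induction lies in $\idl{R^{\otimes T}}$.
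\end{proof}

Let $x\colon J\to A$ be a cofibrant model of the fiber of the unit of $R$. The mapping cones $R_n=A/x^n$ form a tower of unital modules, with $R_1\simeq R$.

\begin{lemma}\label{TOWER LEM}
\begin{enumerate}
\item $R_n$ lies in $\idl R$, is compact if $R$ is, and acts on $R_{n'}$ for $n'\le n$.
\item Let $T$ be a finite $L$-set. If $E\in\idl{R^{\otimes T}}$, then $R_n^{\otimes T}$ acts on $E$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $R_n$ is an iterated extension of the $n$ modules $J^{\otimes i}\otimes R$, $0\le i<n$. The map $x$ becomes null after tensoring with any one of them, so $x^n\otimes R_n$ is null. This gives (i).

For (ii), the action of $R$ on itself gives compatible retractions $r_n$ of the units $\eta_n\colon R\to R\otimes R_n$. The maps $R\otimes J^{\otimes n+1}\to R\otimes J^{\otimes n}$ are null. So the transition map $R\otimes R_{n+1}\to R\otimes R_n$ factors through $\eta_n$, and hence equals $\eta_nr_{n+1}$. These identities persist after applying $(-)^{\otimes T}$.

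Let $Z_n$ be the fiber of $A\to R_n^{\otimes T}$. By the above, the boundary map
\[
R^{\otimes T}\otimes R_{n+1}^{\otimes T}\to R^{\otimes T}\otimes\Sigma Z_{n+1}
\]
has a section, and its composite with the transition map to $R^{\otimes T}\otimes\Sigma Z_n$ is null. Thus the tower $R^{\otimes T}\otimes Z_n$ has null transition maps. Call a tower pro-zero if each stage receives a null transition map from some later stage. The modules $E$ for which $E\otimes Z_n$ is pro-zero form a thick tensor ideal, which therefore contains $\idl{R^{\otimes T}}$. For such $E$, the map $E\otimes Z_n\to E$ is null for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMIII}]
Assume (i). By Lemmas~\ref{NEC LEM} and \ref{ACT LEM}, the module $M^{\otimes Gv}$ acts on $M$. Using Lemma~\ref{NORMIDEAL LEM}, we get
\[
R\in\idl M\subseteq\idl{M^{\otimes Gv}}\subseteq\idl{R^{\otimes Gv}},
\]
which is (ii).

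Assume (ii). For $L\le G$, the module $R^{\otimes Lv}$ is a tensor factor of the restriction of $R^{\otimes Gv}$. Hence all $R_n$ lie in $\idl{R^{\otimes Lv}}$. Only finitely many $L$-sets $Lv$ occur up to isomorphism. By Lemma~\ref{TOWER LEM}(ii), we can therefore choose in turn integers $1=n_{|G|}\le\dots\le n_2\le n_1$ such that
\begin{equation}\label{NK EQ}
R_{n_k}^{\otimes Lv}\text{ acts on }R_{n_{k'}}\qquad\text{for all }k<k',\ L\le G,\ v\in V.
\end{equation}

Choose representatives $K$ for the conjugacy classes of subgroups of $G$, let $b$ be their number, and put
\[
m_k=4(\dim V+1)(2b)^{|G|-k}.
\]
Let $U$ be the disjoint union of $m_{|K|}$ copies of $G/K$ for each representative $K$. Let $\pi\colon U\to\bar U=U/G$ be the projection, and put $Q_u=R_{n_{|G_u|}}$. Each $\alpha\in\Col$ meets each orbit at most once, so it is fixed pointwise by its stabilizer.

By Lemmas~\ref{CUBE LEM}(ii) and \ref{TOWER LEM}(i), the module $M=M(Q)$ lies in $\idl R$, and is compact if $R$ is. Choose a $G$-fixed point $u\in U$. Replacing all $Q_{u'}$ with $u'\ne u$ by $*$ gives a unital map $M\to Q_u\simeq R$, by Lemma~\ref{CUBE LEM}(iii). So $M$ acts on $R$, and $\idl M=\idl R$.

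It remains to verify \eqref{CRIT EQ}. Let $\alpha\in\Col^L$, and put $\mu=m_{|L|}$. The orbit $G/K$ has an $L$-fixed point only if $K$ is conjugate to $L$ or $|K|>|L|$. Hence
\[
|\alpha/L|=|\alpha|\le\mu+b\cdot\frac{\mu}{2b}=\frac32\,\mu,
\]
and $Q_\alpha$ has a tensor factor $R_{n_{k'}}$ with $k'\ge|L|$.

Let $t\in T$ and $k=|L_t|$. For each of the $m_k$ orbits of $U$ that are isomorphic to $G/L_t$, the corresponding direction over $Lt$ has a lift $s$, and $Q^s\cong R_{n_k}^{\otimes Lt}$. This module acts on $R_{n_{k'}}$, by \eqref{NK EQ} if $L_t\ne L$ and by Lemma~\ref{TOWER LEM}(i) if $L_t=L$. Therefore
\[
\ell(T,\alpha)\ge\sum_{Lt\in T/L}m_{|L_t|}.
\]
If $|T/L|\ge2$, this sum is at least $\mu\,|T/L|$. If $T$ is a single orbit, then $L_t\ne L$ since $|T|\ge2$, and the sum is at least $2\mu$. In both cases
\[
\ell(T,\alpha)-|\alpha/L|\ \ge\ \frac\mu4\,|T/L|\ \ge\ (\dim V+1)\,|T/L|\ \ge\ d_L(T)+|T/L|.
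\]
So $M$ is an $E_V$-algebra by Proposition~\ref{CRIT PROP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORIV}]
By Balmer--Sanders \cite{BS17}, finite $p$-local $G$-spectra satisfy $X\in\idl Y$ if and only if $t_X(H)\ge t_Y(H)$ for all $H$. Let $R=\Hom(X,X)$, which is a finite homotopy ring with $t_R=t_X$. By \eqref{DIAG EQ} and the K\"unneth formula for Morava $K$-theory, the type of $\Phi^H(R^{\otimes Gv})$ is $\max_{w\in Gv}t_X(H_w)$. So condition (ii) of Theorem~\ref{THMIII} is equivalent to the stated inequalities.
\end{proof}

\appendix

\section{Pushout powers and little disks}\label{APP SEC}

\subsection{Indexed pushout products}\label{PP SEC}

The argument below is the usual reduction to generating cells, as in \cite[App.~B]{HHR16} and \cite[\S6]{BP21}.

\begin{proof}[Proof of Proposition \ref{PP PROP}]
Passing to retracts, we may assume that each $f_t$ is a sequential relative cell complex. We choose these structures on orbit representatives and transport them by $H$. After forgetting the action, a generator $\Ind_L^{H_t}(P\wedge i)$ is a wedge of conjugates of $P\wedge i$, and we call these wedge summands the cells of $f_t$.

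The map $\square_tf_t$ is obtained by attaching the pushout products of all tuples $(P_t\wedge i_t)_{t\in T}$ of cells. We attach them in order of the sum of the stages at which the cells appear, and this sum is $H$-invariant. So $\square_tf_t$ is a relative cell complex on maps of the form
\begin{equation}\label{TUPLE EQ}
\Ind_L^H\Bigl(\bigl(\textstyle\bigotimes_tP_t\bigr)\wedge\square_ti_t\Bigr),
\end{equation}
where $L$ is the stabilizer of a tuple. The object $\bigotimes_tP_t$ is basic. By \eqref{GEN EQ}, we may take $i_t=S^{-W_t}\wedge(S^{k_t-1}\to D^{k_t})_+$. Then
\[
\square_ti_t\cong S^{-W}\wedge\bigl(S(W')\to D(W')\bigr)_+
\]
for the $L$-representations $W=\bigoplus_tW_t$ and $W'=\bigoplus_t\mathbb R^{k_t}$. Hence \eqref{TUPLE EQ} is a cofibration. This proves the first claim of (i), and (ii) follows from it and \eqref{FILT EQ}.

We next show that indexed smash products of \emph{spectra} preserve weak equivalences between cofibrant families. For positively cofibrant families this is proven in \cite[\S B.5]{HHR16}. If the $X_t$ are cofibrant, then the $S^{-1}\wedge S^1\wedge X_t$ are positively cofibrant. The natural map
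\[
\bigwedge_t\bigl(S^{-1}\wedge S^1\wedge X_t\bigr)\cong S^{-T}\wedge S^T\wedge\bigwedge_tX_t\longrightarrow\bigwedge_tX_t
\]
is a weak equivalence, because $\bigwedge_tX_t$ is cofibrant and thus flat. The general case follows.

Now suppose that the $f_t$ are trivial cofibrations over some orbit, and use generating trivial cofibrations as their cells. In \eqref{TUPLE EQ}, the map $\square_ti_t$ is a cofibration of spectra, by the first claim of (i) for modules over the sphere spectrum. Its cofiber is an indexed smash product of cofibrant spectra, some of which are weakly contractible. By the previous paragraph this cofiber is weakly contractible. So \eqref{TUPLE EQ} is a trivial cofibration, which completes (i).

Lastly, (i) and \eqref{FILT EQ} show that indexed tensor products preserve trivial cofibrations between cofibrant families. The final claim then follows from Ken Brown's lemma.
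\end{proof}

\subsection{Comparison with little disks}\label{DISK SEC}

\begin{proof}[Proof of Lemma \ref{FM LEM}]
By shrinking disks, we may replace $\D_V$ by the equivalent suboperad in which the closed disks are disjoint. Write $c_i$ and $\lambda_i$ for the centers and radii of $d\in\D_V(r)$. The unit vectors $\theta_{ij}(x)=(x_i-x_j)/|x_i-x_j|$ extend continuously to $\F_V(r)$. Define an open subset of $\D_V(r)\times\F_V(r)$ by
\[
\mathcal Z(r)=\bigl\{(d,x)\ \big|\ \theta_{ij}(x)\cdot(c_i-c_j)>\lambda_i+\lambda_j\text{ for all }i\ne j\bigr\}.
\]
The condition says that a hyperplane with normal $\theta_{ij}(x)$ strictly separates disks $i$ and $j$, with disk $i$ on the positive side. It is preserved by rescaling and by passing to smaller disks inside the given ones. In a composite in $\F_V$, the vector $\theta_{ij}$ comes from the inner element if both points lie in it, and from the outer element otherwise. Hence $\mathcal Z$ is a sub-$G$-operad of $\D_V\times\F_V$. We show that both projections are weak equivalences on all fixed points. This is clear in arities $0$ and $1$.

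For $r\geq2$, let $\mathcal Z^\circ(r)\subseteq\mathcal Z(r)$ be the subspace where $x$ is interior. The flow of an invariant inward vector field on $\F_V(r)$, run for a short time, pushes any compact subset of $\mathcal Z(r)$ into $\mathcal Z^\circ(r)$. So the inclusion is a weak equivalence on all fixed points.

For fixed $d$, the configurations $x$ satisfying
\[
(x_i-x_j)\cdot(c_i-c_j)>(\lambda_i+\lambda_j)\,|x_i-x_j|\qquad\text{for all }i\ne j
\]
form a convex cone that contains $c$. Linear interpolation between normalized configurations therefore retracts $\mathcal Z^\circ(r)$ equivariantly onto the section $d\mapsto(d,c)$. This handles the first projection. The composite of the section with the second projection is the center map $\D_V(r)\to\F_V(r)$, which is a $G\times\Sigma_r$-equivalence by \cite[\S1.1]{GM17}.
\end{proof}

\end{document}
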